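# A short proof of the entropy and width estimates for Sobolev classes on Hölder domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vasil'eva's upper estimates for the entropy numbers and the Kolmogorov, linear and Gelfand widths of Sobolev classes on anisotropic Hölder domains. We expand a function in a telescoping series of local polynomials and compare consecutive polynomials on the intersection of two boxes. The only fact used about Sobolev functions is the $L_p$ Poincaré inequality on the unit cube. The classical estimates for finite-dimensional balls and one geometric series then give all the bounds at once.

## 1. The theorem

Functions are real-valued. Fix $d\ge2$, $r\in\mathbb N$ and $1\le p\le q\le\infty$, and put $\delta=1/p-1/q$. Let $\varphi_1,\dots,\varphi_{d-1}:(0,1]\to(0,1]$ be non-decreasing, with
$$\varphi_i(t)\le C_0t,\qquad \varphi_i(2t)\le C_0\varphi_i(t),\qquad \Phi(t):=\prod_{i=1}^{d-1}\varphi_i(t)=t^\gamma\Lambda(t).\tag{1}$$
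Here $\gamma=\sigma(d-1)$ with $\sigma\ge1$, and $\Lambda$ is locally absolutely continuous with $t\Lambda'(t)/\Lambda(t)\to0$ as $t\to0$. A *subgraph* is a set
$$\{(x',x_d):\ x'\in(0,1)^{d-1},\ 0<x_d<\psi(x')\},$$
where $\min\psi\in[1,2]$, and $|\psi(x')-\psi(y')|\le t$ whenever $|x_i-y_i|\le\varphi_i(t)$ for all $i<d$. Let the domain $\Omega$ be a finite union of images of subgraphs under similarities.

Write $\|\nabla^rf\|_{L_p}=\max_{|\alpha|=r}\|\partial^\alpha f\|_{L_p}$, and set
$$W=\{f\in L_1^{\rm loc}(\Omega):\|\nabla^rf\|_{L_p}\le1\},\qquad \widetilde W=\{f:\|\nabla^rf\|_{L_p}+\|f\|_{L_p}\le1\}.$$
Let $e_n$ be the $n$th entropy number of $\widetilde W$ in $L_q(\Omega)$. Let $\vartheta_n$ be the Kolmogorov, linear or Gelfand $n$-width of $W$ in $L_q(\Omega)$, and let $\hat q$ be $q$, $\min\{q,p'\}$ or $p'$, respectively. The definitions are recalled in §2. Put
$$\beta_1=\frac rd-\delta,\qquad \beta_2=\frac{r-(\gamma+1)\delta}{\gamma},\qquad \beta=\min\{\beta_1,\beta_2\}.$$
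Since $\gamma+1\ge d$, the condition $\beta_2>0$ implies $\beta_1>0$. For large $u$, define $t(u)$ by $\Phi(t(u))=1/u$, and set
$$\omega(u)=\begin{cases}u^{-\beta_1},&\beta_1<\beta_2,\\ u^\delta\, t(u)^{r-\delta},&\beta_2<\beta_1.\end{cases}$$
Thus $\omega(u)=u^{-\beta}$ when $\Lambda\equiv1$. Implied constants may depend on $p,q,r,d$, on $\Omega$ and on its defining data.

**Theorem 1** (Vasil'eva [1, Theorems 1 and 2]). *Let $\beta_2>0$ and $\beta_1\ne\beta_2$. Then $W\subset L_q(\Omega)$, and for large $n$:*

- **(a)** $e_n\lesssim n^{-\delta}\omega(n)$;
- **(b)** $\vartheta_n\lesssim\omega(n)$.

*If also $1<p<q<\infty$ and $\hat q>2$, then, with $\kappa=\min\{\delta,\,1/2-1/\hat q\}$:*

- **(c)** $\vartheta_n\lesssim n^{-\kappa}\omega(n)$ *when* $\beta+\kappa<\beta\hat q/2$;
- **(d)** $\vartheta_n\lesssim\omega(n^{\hat q/2})$ *when* $\beta+\kappa>\beta\hat q/2$.

Some restriction on $n$ is necessary for the widths, because $W$ contains all polynomials of degree less than $r$.

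**Agreement with the notation of [1].** The exponents there are $\alpha_i=\beta_i+\delta$. With $\psi_\Lambda(y)=1/\Lambda(1/y)$, the function $L=\varphi_{\gamma,\psi_\Lambda}$ of [1] satisfies $1/t(u)\asymp u^{1/\gamma}L(u)$ by definition. Hence $\psi_\Lambda(u^{1/\gamma}L(u))\asymp u\,t(u)^\gamma\asymp L(u)^{-\gamma}$. The correction factor of [1] is therefore $\tau_2(u)\asymp L(u)^{\delta-r}$, and
$$u^{-\beta_2}\tau_2(u)\asymp u^\delta t(u)^{r-\delta}.$$
The four exponents in [1, Theorem 2(2)] are $\beta_i+\kappa$ and $\beta_i\hat q/2$, $i=1,2$. They have a unique minimum exactly when $\beta_1\ne\beta_2$ and (c) or (d) applies. So Theorem 1 contains both theorems of [1] in full, including the slowly varying factors.

### Previous work

For the cube, the entropy estimate goes back to Birman and Solomyak [2]. On Hölder domains with $r=1$ and $p=q=2$, the width estimate follows from the Neumann eigenvalue bounds of Netrusov and Safarov [3, Corollary 1.6]. For power functions $\varphi_i$, Besov [4] proved $e_n\lesssim n^{-r/(\gamma+1)}$. Vasil'eva [1] improved this to Theorem 1, and hers is the only earlier proof I know.

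That proof first establishes an $L_p$–$L_q$ Poincaré inequality on subdomains that reach the rough boundary. This step uses an integral representation along polygonal tubes, Reshetnyak's method for higher derivatives, a Hardy-type inequality on a tree, a potential estimate, and cutoff and density arguments. The proof then invokes two general theorems on sets with tree-like structure, from [5] and [6].

### What is new

The contribution of this paper is the proof, which needs none of those steps and no Sobolev embedding theorem. It rests on two observations.

1. No inequality on a rough set is needed. A piece touching the boundary can take its polynomial from a box inside it, and the boxes of consecutive pieces overlap substantially.
2. If the terms of the expansion are indexed by both depth and refinement, their norms and dimensions have product form. One summation then proves (a)–(d).

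The staircase partition in §3 is essentially that of [1], and boundary pieces of the same shape appear in [3]. Piecewise polynomial approximation comes from [2]. Distributing the index $n$ among finite-dimensional blocks is Maiorov's discretization method [7].

Sections 2–4 prove Theorem 1. Section 5 obtains the remaining theorem of [1], on $h$-sets, by changing only the grid.

## 2. Standard tools

### The Poincaré inequality on a box

A *box* is an open rectangular parallelepiped with edges parallel to the axes. Null sets are ignored in partitions. Let $\mathcal P$ be the space of polynomials of degree less than $r$. For a box $B$, let $P_Bf\in\mathcal P$ be the $L_2(B)$-orthogonal projection of $f$. It is defined for $f\in L_1(B)$, and we regard it as a polynomial on all of $\mathbb R^d$.

If $f\in L_1^{\rm loc}(B)$ and $\nabla^rf\in L_p(B)$, then $f\in L_p(B)$ and
$$\|f-P_Bf\|_{L_p(B)}\le C(p,r,d)\,(\operatorname{diam}B)^r\,\|\nabla^rf\|_{L_p(B)}.\tag{2}$$
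For the unit cube this is classical (see [8, §1.1.11]; for $p=\infty$ use Taylor's formula). Rescaling each coordinate gives (2) for every box, however thin, since it multiplies each derivative of order $r$ by a product of $r$ side lengths.

### One notation for the four quantities

Let $T:X\to Y$ be a bounded linear operator, let $K\subset X$, and let $m\ge0$ be real. Define $s_m(T,K)$ as the infimum of all $\varepsilon$ for which the relevant condition holds:

- *Entropy:* $T(K)$ is covered by at most $2^m$ balls of radius $\varepsilon$.
- *Kolmogorov:* $T(K)$ lies within $\varepsilon$ of a subspace of dimension at most $m$.
- *Linear:* $\|Tf-Af\|\le\varepsilon$ on $K$, for some bounded linear $A:X\to Y$ of rank at most $m$.
- *Gelfand:* $\|Tf\|\le\varepsilon$ on $K\cap Z$, for some closed subspace $Z\subset X$ of codimension at most $m$.

With $X=Y=L_q(\Omega)$, we have $e_n=s_{n-1}(\mathrm{Id},\widetilde W)$ and $\vartheta_n=s_n(\mathrm{Id},W)$. Directly from the definitions, $s_m$ is non-increasing in $m$, and
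$$s_0(T,K)\le\sup_{f\in K}\|Tf\|,\qquad s_{m+m'}(T+T',K)\le s_m(T,K)+s_{m'}(T',K),\tag{3}$$
$$s_m(VU,K)\le C\,\|V\|\,s_m(\mathrm{Id},K')\quad\text{if } U(K)\subset CK'.\tag{4}$$

### Finite-dimensional balls

Write $s_m(N)$ for $s_m(\mathrm{Id},B_p^N)$, where $B_p^N$ is the unit ball of $\ell_p^N$ viewed in $\ell_q^N$. Always $s_m(N)\le1$, and the three widths vanish for $m\ge N$. We use two classical results, for integers $m\ge1$.

Schütt's theorem [9] gives, for entropy,
$$s_m(N)\lesssim\Big(\frac{\log(1+N/m)}{m}\Big)^{\delta}\quad(m\le N),\qquad s_m(N)\lesssim2^{-m/N}N^{-\delta}\quad(m\ge N).\tag{5}$$
The Kashin–Gluskin theorem [10, 11] gives, for the widths with $1<p<q<\infty$ and $\hat q>2$,
$$s_m(N)\lesssim\min\{1,\,Nm^{-\hat q/2}\}^{a_0}\quad(m<N),\qquad a_0=\frac{2\kappa}{\hat q-2}.\tag{6}$$
These are the standard inputs already when $\Omega$ is a cube.

In cases (a), (b), (c), (d) respectively, put
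$$(\mu,\nu)=(1,\delta),\quad(1,0),\quad(1,\kappa),\quad(\hat q/2,0).$$
In each case the bound to be proved is $n^{-\nu}\omega(n^\mu)$. From now on, $K=\widetilde W$ in case (a) and $K=W$ otherwise.

**Lemma 1.** *In each case, for every $a$ sufficiently close to $\beta$,*
$$s_m(N)\le C_a\,N^am^{-\nu-\mu a}\qquad(N\in\mathbb N,\ m>0).$$

*Proof.* This is trivial for $m<1$, so after rounding down we may assume that $m$ is a positive integer. Case (a) follows from (5) for every $a>0$. For the widths we may assume $m<N$, and then case (b) is trivial. In case (c) we have $\beta>a_0$, and (6) gives $s_m(N)\lesssim m^{-\kappa}(N/m)^{a_0}\le m^{-\kappa}(N/m)^a$ for $a>a_0$. In case (d) we have $\beta<a_0$, and (6) gives $s_m(N)\lesssim(Nm^{-\hat q/2})^a$ for $0<a<a_0$. ∎

## 3. The expansion

In this section $\Omega$ is a single subgraph. Let $\mathcal D_0,\mathcal D_1,\dots$ be finite partitions of $(0,1)^{d-1}$ into boxes, each box being labelled by its level $k$. We call them a *grid* if each box of $\mathcal D_{k-1}$ is a union of boundedly many boxes of $\mathcal D_k$, and
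$$\operatorname{diam}I\lesssim2^{-k},\qquad \sup_I\psi-\inf_I\psi\le2^{-k-2}\qquad(I\in\mathcal D_k).$$

Given a grid, let $\psi_k$ be the step function equal to $\inf_I\psi$ on each $I\in\mathcal D_k$. Put
$$g_0=0,\qquad g_k=\psi_k-2^{-k}\quad(k\ge1).$$
Since $1\le\psi_{k-1}\le\psi_k$ and $0\le\psi-\psi_k\le2^{-k-2}$, we have, for $k\ge1$,
$$g_{k-1}+2^{-k}\le g_k,\qquad g_k+2^{-k-1}\le\psi_{k-1}\le\psi_k\le\psi\le g_k+2^{1-k}.\tag{7}$$
In particular, the staircases $g_k$ increase to $\psi$.

### Cells

Write $I[g,h]=\{x:\ x'\in I,\ g(x')<x_d<h(x')\}$. We subdivide $\Omega$ repeatedly into cells of two kinds, *caps* and *bricks*.

- The initial cells are the caps $I[g_0,\psi]$, $I\in\mathcal D_0$.
- A cap $J[g_{k-1},\psi]$, $J\in\mathcal D_{k-1}$, splits into the caps $I[g_k,\psi]$ and the bricks $B_I=I[g_{k-1},g_k]$, where $I\in\mathcal D_k$ and $I\subset J$.
- A brick is a box. It splits into $2^d$ bricks by bisection of all its edges.

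For $I\in\mathcal D_k$ with $k\ge1$, let $\mathcal E_0(I)=\{I[g_k,\psi],\,B_I\}$. For $j\ge1$, let $\mathcal E_j(I)$ consist of the $2^{jd}$ bricks obtained from $B_I$ by $j$ bisections. Every non-initial cell $E$ belongs to exactly one of these families. Its parent is denoted by $\hat E$.

Each cell $E$ contains a box $E^*$, its *core*. A brick is its own core, and the core of the cap $I[g_k,\psi]$ is $I[g_k,\psi_k]$. For $E\in\mathcal E_j(I)$ with $I\in\mathcal D_k$, consider the overlap
$$R_E=E^*\cap\hat E^*.$$
By (7), $R_E=E$ if $E$ is a brick, and $R_E=I[g_k,\psi_{k-1}]$ if $E$ is a cap. In both cases $R_E$ is a box. Let $A_E$ map $R_E$ onto $(0,1)^d$ by a translation and positive dilations of the coordinates. Then (7) and the boundedness of $\psi$ give
$$A_E(E)\subset(0,4)^d,\qquad |R_E|\ge2^{-k-1-jd}|I|,\qquad \operatorname{diam}\hat E\lesssim2^{-k-j}.\tag{8}$$

### Differences

Define
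$$T_0f=\sum_{E\text{ initial}}\mathbf 1_E\,P_{E^*}f,\qquad \Delta_Ef=\mathbf 1_E\,(P_{E^*}f-P_{\hat E^*}f).$$
These are bounded finite-rank operators on $L_q(\Omega)$. They are also defined on $W$, because each $f\in W$ lies in $L_p$ of every core. Applying (2) on the two cores gives the key estimate:
$$\|\Delta_Ef\|_{L_p(R_E)}\le\|f-P_{E^*}f\|_{L_p(E^*)}+\|f-P_{\hat E^*}f\|_{L_p(\hat E^*)}\lesssim2^{-(k+j)r}\|\nabla^rf\|_{L_p(\hat E)}.\tag{9}$$

For $k\ge1$, $j\ge0$ and $\mathcal I\subset\mathcal D_k$, we call $T=\sum_{I\in\mathcal I}\sum_{E\in\mathcal E_j(I)}\Delta_E$ a *block*.

**Lemma 2.** *Suppose that $\#\mathcal I\lesssim M$, and that $|I|\gtrsim v$ for all $I\in\mathcal I$. Put*
$$N=M2^{jd},\qquad w=2^{-k(r-\delta)}\,v^{-\delta}\,2^{-jd\beta_1}.$$
*Then, for $m>0$ and $a$ as in Lemma 1,*
$$\sup_{f\in W}\|Tf\|_{L_q}\lesssim w,\qquad s_m(T,K)\lesssim wN^am^{-\nu-\mu a}.$$

*Proof.* Fix a basis $(\pi_l)$ of $\mathcal P$, and put $\pi_{E,l}=|R_E|^{-1/q}\,\mathbf 1_E\cdot(\pi_l\circ A_E)$. All norms on $\mathcal P$ are equivalent and $A_E(E)\subset(0,4)^d$. So a change of variables gives, for every coefficient vector $c$,
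$$\Big\|\sum_lc_l\pi_{E,l}\Big\|_{L_q(E)}\lesssim|c|,\qquad \Big\|\sum_lc_l\pi_{E,l}\Big\|_{L_p(R_E)}\asymp|R_E|^{\delta}|c|.\tag{10}$$
Write $\Delta_Ef=\sum_lc_{E,l}(f)\,\pi_{E,l}$. Then $T=VU$, where
$$Uf=(c_{E,l}(f))_{E,l}\in\mathbb R^{N'},\qquad Vc=\sum_{E,l}c_{E,l}\,\pi_{E,l},\qquad N'\lesssim N,$$
and $U$ is bounded on $L_q(\Omega)$.

The cells of a block are disjoint, so (10) gives $\|V:\ell_q^{N'}\to L_q\|\lesssim1$. By (8), (9) and (10),
$$|c_E(f)|\lesssim(2^{-k-jd}v)^{-\delta}\,2^{-(k+j)r}\,\|\nabla^rf\|_{L_p(\hat E)}=w\,\|\nabla^rf\|_{L_p(\hat E)}.$$
Distinct parents of cells of the block are disjoint, and each has boundedly many children. Hence $\|Uf\|_{\ell_q}\le\|Uf\|_{\ell_p}\lesssim w$ for $f\in W$. This proves the first claim. The second follows from (4) and Lemma 1. ∎

**Lemma 3.** *Suppose that the non-initial cells are partitioned into blocks $T_z$ whose weights $w_z$ from Lemma 2 are summable. Then $W\subset L_q(\Omega)$, and*
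$$f=T_0f+\sum_zT_zf\quad\text{in }L_q(\Omega),\text{ uniformly for }f\in W.$$

*Proof.* By Lemma 2, the series converges absolutely in $L_q$, uniformly on $W$. The bricks $B_I$ partition $\Omega$, because $g_k\uparrow\psi$. So it suffices to identify the sum on each $B_I$. There the terms coming from the ancestors of $B_I$, from $B_I$ itself and from its first $j$ bisections telescope to $\sum_{E\in\mathcal E_j(I)}\mathbf 1_EP_Ef$. By (2), this tends to $f$ in $L_p(B_I)$ as $j\to\infty$. ∎

## 4. Proof of Theorem 1

**Reduction to one subgraph.** Let $\Omega=\bigcup_i\Omega_i$, where each $\Omega_i$ is similar to a subgraph. Put $F_i=\Omega_i\setminus\bigcup_{l<i}\Omega_l$, so that $f=\sum_i\mathbf 1_{F_i}\cdot(f|_{\Omega_i})$. Similarities change the relevant norms by bounded factors. By (3) and (4), it therefore suffices to prove for one subgraph that $W\subset L_q$ and that, for each fixed $c>0$,
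$$s_{cn}(\mathrm{Id},K)\lesssim n^{-\nu}\omega(n^\mu)\quad\text{for large }n.\tag{11}$$

**The grid.** Let $\mathcal D_k$ be the partition into equal boxes whose $i$th side is the largest integer power of $2$ not exceeding $\varphi_i(2^{-k-2})$. By (1) and the condition on $\psi$, this is a grid. With $M_k=1/\Phi(2^{-k})$, we have $\#\mathcal D_k\asymp M_k$ and $|I|\asymp1/M_k$. The condition on $\Lambda$ gives $\Lambda(2t)/\Lambda(t)\to1$, so $M_{k+1}/M_k\to2^\gamma$.

For $z=(k,j)$ with $k\ge1$ and $j\ge0$, let $T_z$ be the block with $\mathcal I=\mathcal D_k$. Lemma 2 applies with
$$N_z=M_k2^{jd},\qquad w_z=2^{-k(r-\delta)}M_k^{\delta}\,2^{-jd\beta_1}.$$
Thus
$$w_zN_z^a=\big(2^{-k(r-\delta)}M_k^{\delta+a}\big)\cdot2^{jd(a-\beta_1)}.\tag{12}$$
The ratio of consecutive values of the first factor tends to $2^{\gamma(a-\beta_2)}$. So, up to constants, the two factors grow or decay geometrically according to the signs of $a-\beta_2$ and $a-\beta_1$. Taking $a=0$ shows that $\sum_zw_z<\infty$, so Lemma 3 applies.

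**The dominant block.** For large $n$, choose an index $z_*$ as follows.

- If $\beta_1<\beta_2$, take $z_*=(1,j_*)$ with $2^{j_*d}\asymp n^\mu$, and call $j$ the *leading* coordinate.
- If $\beta_2<\beta_1$, take $z_*=(k_*,0)$ with $2^{-k_*}\asymp t(n^\mu)$, and call $k$ the *leading* coordinate.

In both cases
$$N_{z_*}\asymp n^\mu,\qquad w_{z_*}\asymp\omega(n^\mu).\tag{13}$$

Fix exponents $0<a_-<\beta<a_+<\max\{\beta_1,\beta_2\}$ for which Lemma 1 holds. In (12), the factor of the leading coordinate grows geometrically for $a=a_+$ and decays geometrically for $a=a_-$. The other factor decays geometrically for both exponents, and its coordinate takes its least value at $z_*$.

Given $z$, take $a=a_+$ if the leading coordinate of $z$ is at most that of $z_*$, and $a=a_-$ otherwise. Then
$$w_zN_z^a\lesssim2^{-\rho|z-z_*|}\,w_{z_*}N_{z_*}^a,\tag{14}$$
where $|\cdot|$ is the $\ell_1$ norm and $\rho>0$ does not depend on $n$ or $z$.

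**Summation.** Put
$$m_z=c'n\,2^{-\eta|z-z_*|},\qquad \eta=\frac{\rho}{2(\nu+\mu a_+)},$$
with $c'>0$ independent of $n$ and so small that $\sum_zm_z\le cn/2$. By Lemma 2, (14) and (13),
$$s_{m_z}(T_z,K)\lesssim w_zN_z^a\,m_z^{-\nu-\mu a}\lesssim n^{-\nu}\omega(n^\mu)\,2^{-\rho|z-z_*|/2}.$$
Apply (3) to a partial sum of the series in Lemma 3, bounding the remainder by $s_0$, and let the remainder tend to zero. This gives
$$s_{cn}(\mathrm{Id},K)\le s_{cn/2}(T_0,K)+\sum_zs_{m_z}(T_z,K)\lesssim s_{cn/2}(T_0,K)+n^{-\nu}\omega(n^\mu).$$

The operator $T_0$ has fixed finite rank, so for the widths its term vanishes when $n$ is large. For entropy, $T_0(\widetilde W)$ is bounded in a finite-dimensional space, so its term decays exponentially. On the other hand, $\omega$ is bounded below by a power function, since (1) gives $t(u)\gtrsim u^{-1/(d-1)}$. This proves (11) and Theorem 1. ∎

## 5. Singularities on an $h$-set

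In this section, distances in $\mathbb R^{d-1}$ are taken in the maximum norm. Let $\Gamma\subset[0,1]^{d-1}$ be an $h$-set with $h(t)=t^\theta$, $\theta\ge0$. That is, $\Gamma$ is the non-empty support of a finite measure that gives mass $\asymp t^\theta$ to every ball of radius $t\le1$ centred on $\Gamma$.

**Theorem 2** (Vasil'eva [1, Theorem 3]). *Let $\Omega$ be the subgraph of $\psi(x')=2-\operatorname{dist}(x',\Gamma)^{1/\sigma}$, and suppose that $\lambda:=r-(\gamma+1)\delta>0$. Then Theorem 1 holds with $\beta_2$ replaced by $\lambda/(\sigma\theta)$, read as $+\infty$ if $\theta=0$, and with $\omega(u)=u^{-\beta}$.*

*Proof.* For a dyadic cube $I\subset(0,1)^{d-1}$ of side $\ell$, put
$$\xi=\ell+\operatorname{dist}(I,\Gamma),\qquad H=\ell\,\xi^{1/\sigma-1}.$$
For the unit cube, $\xi=H=1$. Passing to a dyadic child multiplies $\xi$ by a factor in $[1/2,1]$, and hence multiplies $H$ by a factor in $[1/2,\,2^{-1/\sigma}]$. Also
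$$\ell\le H\le\xi^{1/\sigma},\qquad \sup_I\psi-\inf_I\psi\le\xi^{1/\sigma}-(\xi-\ell)^{1/\sigma}\le H.$$
Let $\mathcal D_k$ consist of the maximal dyadic cubes with $H\le2^{-k-2}$. By the facts just listed, these partitions form a grid, and $H>2^{-k-3}$ on $\mathcal D_k$.

Sort the cubes of $\mathcal D_k$ by the integer $i\ge0$ with $2^{-i-1}<\xi^{1/\sigma}\le2^{-i}$. Then $i':=k+2-i\ge0$, and $\ell=H\xi^{1-1/\sigma}\asymp2^{-i\sigma-i'}$. The cubes of class $i$ lie within distance $2^{-i\sigma}$ of $\Gamma$.

By the condition on the measure, a maximal $t$-separated subset of $\Gamma$ has $\lesssim t^{-\theta}$ points. So the $t$-neighbourhood of $\Gamma$ has volume $\lesssim t^{d-1-\theta}$, and class $i$ contains $\lesssim2^{i\sigma\theta+i'(d-1)}$ cubes.

Use these classes as the families $\mathcal I$ in Lemma 2. We obtain blocks indexed by $z=(i,i',j)\in\mathbb Z_+^3$, some possibly empty, with
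$$N_z=2^{i\sigma\theta+i'(d-1)+jd},\qquad w_z\asymp2^{-i\lambda-(i'+j)d\beta_1}.$$
The weights are summable, and (12) becomes
$$w_zN_z^a\asymp2^{i(\sigma\theta a-\lambda)}\cdot2^{i'((d-1)a-d\beta_1)}\cdot2^{jd(a-\beta_1)}.$$
The middle factor decays geometrically for all $a$ near $\beta$, because $\beta\le\beta_1$.

Take $z_*=(0,0,j_*)$ if $\beta_1<\beta_2$, and $z_*=(i_*,0,0)$ otherwise, with $N_{z_*}\asymp n^\mu$. The leading coordinate is $j$ or $i$, respectively. Then (13) and (14) hold for $a_\pm$ close enough to $\beta$, and the summation in §4 applies unchanged. ∎

## References

1. A. A. Vasil'eva, *Widths and entropy numbers of embeddings of Sobolev classes on a Hölder domain*, arXiv:2512.00620 (2025).
2. M. Sh. Birman and M. Z. Solomyak, *Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$*, Math. USSR-Sb. **2** (1967), 295–317.
3. Yu. Netrusov and Yu. Safarov, *Weyl asymptotic formula for the Laplacian on domains with rough boundaries*, Comm. Math. Phys. **253** (2005), 481–509; arXiv:math/0310093.
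4. O. V. Besov, *Estimates of entropy numbers of the Sobolev embedding operator on a Hölder domain*, Mat. Zametki **118**:3 (2025), 366–379.
5. A. A. Vasil'eva, *Widths of function classes on sets with tree-like structure*, J. Approx. Theory **192** (2015), 19–59.
6. A. A. Vasil'eva, *Entropy numbers of embedding operators of function spaces on sets with tree-like structure*, Izv. Math. **81** (2017), 1095–1142.
7. V. E. Maiorov, *Discretization of the problem of diameters*, Uspekhi Mat. Nauk **30**:6 (1975), 179–180.
8. V. G. Maz'ya, *Sobolev Spaces*, Springer, Berlin, 1985.
9. C. Schütt, *Entropy numbers of diagonal operators between symmetric Banach spaces*, J. Approx. Theory **40** (1984), 121–128.
10. B. S. Kashin, *The widths of certain finite-dimensional sets and classes of smooth functions*, Math. USSR-Izv. **11** (1977), 317–333.
11. E. D. Gluskin, *Norms of random matrices and widths of finite-dimensional sets*, Math. USSR-Sb. **48** (1984), 173–182.
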